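\documentclass[leqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Pb}{\bar P}
\newcommand{\Qb}{\bar Q}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[A Klyachko type theorem for the Johnson cokernel]{A Klyachko type theorem for the Johnson cokernel:\\ rigid labelings of Young diagrams and a two-loop obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

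\begin{document}

\begin{abstract}
We determine which irreducible representations of $\Sp(2g)$ occur in the cokernel of the $k$th Johnson homomorphism, for $k\geq 15$ and $g\geq k+3$. The representation $[\lambda]$ occurs if and only if $k-|\lambda|$ is even and nonnegative, apart from four or five explicit partitions of $k$.

All but at most two of these representations are detected by the Enomoto--Satoh trace. For the others we construct a two-loop obstruction. It yields two infinite series in the cokernel, with unbounded multiplicities, that the trace cannot detect.
\end{abstract}

\maketitle

\section{Introduction}

We determine the irreducible constituents of the stable Johnson cokernel in every degree $k\geq15$. Consider a surface of genus $g$ with one boundary component and let $H$ be its first rational homology. The $k$th Johnson homomorphism embeds the $k$th graded piece of the Johnson filtration of the mapping class group into the space $\h(k)$ of symplectic derivations of degree $k$ of the free Lie algebra on $H$. Its rational cokernel is an $\Sp(2g)$ representation
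\[
C_g(k)=\bigoplus_\lambda c_\lambda(k)\,[\lambda],
\]
where $[\lambda]$ is irreducible of highest weight $\lambda$. We concentrate on the question for which $\lambda$ the multiplicity $c_\lambda(k)$ is positive. The answer involves the following sets of partitions of $k$.
\[
\begin{array}{c|l}
k \bmod 4 & \mathcal{E}_k\\ \hline
0 & (k),\ (k-1,1),\ (k-2,2),\ (1^k)\\
1 & (k-1,1),\ (k-2,1,1),\ (3,1^{k-3}),\ (2,1^{k-2})\\
2 & (k),\ (k-1,1),\ (k-2,2),\ (2,1^{k-2}),\ (1^k)\\
3 & (k-1,1),\ (k-2,1,1),\ (2,2,1^{k-4}),\ (2,1^{k-2}),\ (1^k)
\end{array}
\]

\begin{theorem}\label{thm:main}
Let $k\geq 15$ and $g\geq k+3$. Then $[\lambda]$ occurs in $C_g(k)$ if and only if $|\lambda|\leq k$, $|\lambda|\equiv k \pmod 2$ and $\lambda\notin\mathcal{E}_k$.
\end{theorem}

The study of $C_g(k)$ goes back to Morita~\cite{Mor}, who found the series $[k]$ for odd $k\geq3$. Enomoto and Satoh~\cite{ES} introduced a finer trace and found the series $[1^k]$ for $k\equiv1\pmod 4$, $k\geq5$. Further series are due to Enomoto and Enomoto~\cite{EE}, Conant, Kassabov and Vogtmann~\cite{CKV}, Conant~\cite{Con}, and Conant and Kassabov~\cite{CK}. The closest earlier work is~\cite{Con}, where the constituents of size $k$ are related to coinvariants of the dihedral group. Tables in low degree are in~\cite{MSS}. Character formulas for the Torelli Lie algebra are known~\cite{GG,KRW}, but they involve cancellation and do not show which multiplicities vanish. To our knowledge the set of constituents has not been determined before in general degree.

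For the free Lie algebra itself the corresponding question was answered by Klyachko~\cite{Kly}, and Swanson~\cite{Swa} treated all characters of the cyclic group. We need a dihedral analogue. We obtain it in Section~\ref{sec:rigid} by labeling the cells of a Young diagram in such a way that no symmetry of the $k$-gon is compatible with its rows and columns.

One might expect the Enomoto--Satoh trace to detect every constituent once $k$ is large. It fails for exactly two families, and these do occur.

\begin{theorem}\label{thm:series}
Let $g\geq3$ and let $k\geq3$ be odd.
\begin{enumerate}
\item The multiplicity of $[k-2]$ in $C_g(k)$ is at least $\lfloor (k-3)/6\rfloor$.
\item If $k\equiv3\pmod4$ and $g\geq k$, the multiplicity of $[1^{k-2}]$ in $C_g(k)$ is at least $\lfloor (k-3)/12\rfloor$.
\end{enumerate}
Neither of these representations occurs in the image of the Enomoto--Satoh trace.
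\end{theorem}

The proof contracts two pairs of leaves of a tree. This method comes from~\cite{CKV,Con}, and the two-loop part of the cokernel has recently been studied by Kuno and Sato~\cite{KS}. Our contribution is an explicit family of linear forms, given in Section~\ref{sec:twoloop}.

We do not treat the finitely many degrees $k\leq14$ in full, and we do not compute the exact multiplicities for $|\lambda|<k$.

\section{Background}

\subsection{Schur--Weyl duality}

We work over $\Q$. We write $\lambda'$ for the conjugate of a partition $\lambda$, $\ell(\lambda)$ for its length, and $S^\lambda$ for the Specht module. The space $H$ has a symplectic form $\omega$ and a symplectic basis $a_1,b_1,\dots,a_g,b_g$. A \emph{symplectic pair} is a pair $(a,b)$ with $\omega(a,b)=1$. Different symplectic pairs in one formula are always taken orthogonal to each other.

Let $U$ be the span of $a_1,\dots,a_m$. We use two classical facts~\cite{GW}.
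\begin{enumerate}
\item[(W1)] If $\lambda\vdash n$ and $\ell(\lambda)\leq m$, the $\GL(U)$ highest weight vectors of weight $\lambda$ in $U^{\otimes n}$ form a copy of $S^\lambda$. They are also highest weight vectors for $\Sp(2g)$.
\item[(W2)] If $[\lambda]$ occurs in $H^{\otimes n}$, then $|\lambda|=n-2j$ with $j\geq0$. Every equivariant map $H^{\otimes n}\to[\lambda]$ is a sum of maps that contract $j$ disjoint pairs of positions with $\omega$ and then apply an equivariant map $H^{\otimes|\lambda|}\to[\lambda]$. If $m\geq|\lambda|$, restriction identifies the latter maps with the $\GL(U)$-equivariant maps from $U^{\otimes|\lambda|}$ to the Schur module $S_\lambda(U)$.
\end{enumerate}

\subsection{Trees and the Johnson image}

Let $L$ be the free Lie algebra on $H$. As usual~\cite{Lev}, we identify $\h(k)$ with the space of trivalent trees with $k+2$ leaves labeled by elements of $H$, modulo multilinearity, antisymmetry and the Jacobi relation. Joining the roots of $u,v\in L$ gives the tree $\langle u,v\rangle$. Thus $\langle u,v\rangle=\langle v,u\rangle$ and $\langle[u,v],w\rangle=\langle u,[v,w]\rangle$.

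The tensor algebra acts on $L$ by the adjoint action, which we write as $W\cdot u$. Its antipode is $S(h_1\cdots h_n)=(-1)^nh_n\cdots h_1$, and $\langle u,W\cdot v\rangle=\langle S(W)\cdot u,v\rangle$.

Let $G$ be a tree with labels $h_j$. Rooting it at leaf $j$ gives $G=\langle h_j,\partial_jG\rangle$. The derivation belonging to $G$ is
\[
D_G(h)=\sum_j\omega(h,h_j)\,\partial_jG,
\]
and the Lie bracket on $\h=\bigoplus_k\h(k)$ is $\{F,G\}=D_G(F)$. It glues a leaf of $F$ to a leaf of $G$ in all ways, with weights given by $\omega$. Let $\m=\bigoplus_k \m(k)$ be the Lie subalgebra generated by $\h(1)$.

\begin{theorem}[Hain~\cite{Hain}]
For $g\geq3$ the rational image of the $k$th Johnson homomorphism is $\m(k)$. Hence $C_g(k)=\h(k)/\m(k)$.
\end{theorem}

\begin{lemma}\label{lem:isotropic}
Let $g\geq k+3$. A tree of degree $k$ whose labels are pairwise orthogonal lies in $\m(k)$.
\end{lemma}

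\begin{proof}
For $k\geq2$ cut an internal edge and write the tree as $\langle u,v\rangle$. Choose a symplectic pair $(a,b)$ orthogonal to all labels. Then $\langle u,v\rangle=\{\langle u,a\rangle,\langle b,v\rangle\}$, and induction applies.
\end{proof}

\subsection{The Enomoto--Satoh trace}

We write $|W|$ for the class of a tensor $W$ modulo commutators, that is, for the cyclic word. For two leaves $i\neq j$ of a tree $F$ there is a unique $W_{ij}$, multilinear in the other labels, with $F=\langle h_i,W_{ij}\cdot h_j\rangle$. We have $W_{ji}=S(W_{ij})$. Up to sign, the trace of~\cite{ES} is
\[
\Tr F=\sum_{i\neq j}\omega(h_i,h_j)\,|W_{ij}|.
\]

Let $\mathcal{D}$ be the dihedral group of order $2k$, acting on the positions $\Z/k$. Let $\varepsilon$ be its linear character with value $1$ on rotations and $(-1)^{k+1}$ on reflections. We identify a cyclic word with the sum of its rotations. Then $|W|-|S(W)|$ becomes
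\[
E(W)=\sum_{d\in\mathcal{D}}\varepsilon(d)\,dW\in H^{\otimes k},
\]
and $\Tr\h(k)\subseteq E(H^{\otimes k})$.

The next lemma is well known. We include the short proof.

\begin{lemma}\label{lem:cocycle}
We have $\Tr\{F,G\}=D_G\Tr F-D_F\Tr G$. Moreover $\Tr$ vanishes on $\m(k)$ for $k\geq2$.
\end{lemma}

\begin{proof}
Pairs of leaves inside $F$ and inside $G$ give the two terms on the right. Every other term uses two leaves of $F$ and two leaves of $G$, one pair for gluing and one for contracting. Exchanging the roles of these pairs gives the same cyclic word with the opposite sign.

A derivation of positive degree maps a letter to a Lie element of degree at least $2$, whose cyclic class is zero. So the second claim holds for $k=2$, and it follows by induction.
\end{proof}

Thus every constituent of $\Tr\h(k)$ occurs in $C_g(k)$ for $k\geq2$. Let us call the bracket $[a',b']$ of a symplectic pair a \emph{domino}.

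\begin{lemma}\label{lem:easytrace}
Let $W$ be a product of dominoes, belonging to different symplectic pairs, and of letters from an isotropic subspace. Assume that this subspace, these pairs and a further symplectic pair $(a,b)$ are mutually orthogonal, and that $W$ has degree at least $2$. Then $\Tr\langle a,W\cdot b\rangle=E(W)$.
\end{lemma}

\begin{proof}
The leaves $a,b$ contribute $E(W)$. For the two leaves of a domino, $W_{ij}$ is a Lie element of degree at least $2$, so $|W_{ij}|=0$. All other pairs of labels are orthogonal.
\end{proof}

\section{Rigid Labelings}\label{sec:rigid}

In this section we decide which Specht modules contain the character $\varepsilon$ of $\mathcal{D}$.

\subsection{Definition and Examples}

\begin{definition}
A \emph{labeling} of $\lambda\vdash k$ is a bijection from its cells to $\Z/k$. It is \emph{rigid} if every $d\in\mathcal{D}$ with $d\neq1$ maps two labels from one row to two labels from one column.
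\end{definition}

Replacing $d$ by $d^{-1}$ shows that the transpose of a rigid labeling is rigid.

\begin{definition}
A \emph{rook cycle} is a labeling in which the cells labeled $i$ and $i+1$ share a row or a column, for every $i\in\Z/k$. Accordingly the step from $i$ to $i+1$ is \emph{horizontal} or \emph{vertical}. The vertical steps cut the cycle into \emph{runs}. The \emph{run sequence} is the cyclic sequence of their numbers of cells. It is \emph{asymmetric} if no reflection and no nontrivial rotation of the sequence preserves it.
\end{definition}

We describe a run by its row, its first column and its last column. The order of its other cells does not matter. We write $2^c$ for $c$ entries equal to $2$.

\begin{example}
The following rook cycle of $(4,4,3,2,1,1)$ has the asymmetric run sequence $(4,3,3,2,1,1,1)$.
\[
\begin{array}{cccc}
1&4&2&3\\
15&5&7&6\\
9&10&8\\
12&11\\
13\\
14
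\end{array}
\]
\end{example}

\subsection{Properties and Proofs for Rigid Labelings}

\begin{theorem}\label{thm:rigid}
Let $k\geq15$ and $\lambda\vdash k$ with $\lambda_1\leq k-3$ and $\lambda_1'\leq k-3$. Then $\lambda$ has a rigid labeling.
\end{theorem}

We prepare the proof with three lemmas.

\begin{lemma}\label{lem:longrow}
Let $j=k-\lambda_1\geq3$ and $r=\lceil\lambda_2/(j-2)\rceil$. If $\lambda_1\geq\lambda_2+r+3$, then $\lambda$ has a rigid labeling.
\end{lemma}

\begin{proof}
Label the cells below the first row with $Z=\{1,\dots,j-1\}\cup\{j+1\}$. Label the first $\lambda_2$ cells of the first row with a subset $Z'$ of $\{j+3,\dots,k-2\}$ that consists of $r$ nonadjacent intervals, each of length at most $j-2$. By assumption there is room for this. Label the other cells arbitrarily.

Suppose that the image of the first row under $d$ meets every column at most once. Then it meets every column exactly once, so it contains the labels of all columns of height one. Hence $d(Z)\subseteq Z\cup Z'$. The only cyclic interval of length $j-1$ in $Z\cup Z'$ is $\{1,\dots,j-1\}$. So $d$ is the identity or the reflection $i\mapsto j-i$. The latter maps $j+1$ to $-1\notin Z\cup Z'$.
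\end{proof}

\begin{lemma}\label{lem:rook}
A rook cycle with asymmetric run sequence is rigid.
\end{lemma}

\begin{proof}
Each $d\in\mathcal{D}$ permutes the $k$ steps. If it maps no horizontal step to a vertical one, it preserves both sets of steps. It then induces a symmetry of the run sequence, so $d=1$.
\end{proof}

\begin{lemma}\label{lem:durfee}
If $\lambda_3\geq3$ and $\lambda\neq(3,3,3)$, then $\lambda$ has a rigid labeling.
\end{lemma}

\begin{proof}
Let $\lambda$ have $t$ rows of length at least $2$ and $s$ rows of length $1$. Traverse row $1$ from column $1$ to column $2$. Traverse row $2$ without its first cell from column $2$ to column $3$. Traverse row $3$ from column $3$ to column $1$ or $2$, and rows $4,\dots,t$ alternately between columns $1$ and $2$. We choose the exit of row $3$ such that row $t$ ends in column $1$. Finally visit the rows of length $1$ and the cell $(2,1)$. The run sequence is
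\[
(\lambda_1,\lambda_2-1,\lambda_3,\dots,\lambda_t,1^{s+1}).
\]
A symmetry preserves the block of ones. So a nontrivial symmetry exists only if $(\lambda_1,\lambda_2-1,\lambda_3,\dots,\lambda_t)$ is a palindrome. This forces $\lambda_1=\dots=\lambda_t$ and then $t=3$, that is, $\lambda=(a,a,a,1^s)$. In this case we use $\lambda'=(s+3,3^{a-1})$, which is of the same form only for $\lambda=(3,3,3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:durfee} we may assume $\lambda_3\leq2$. After transposing we may also assume $\lambda_1+\lambda_2\geq\lambda'_1+\lambda'_2$. If $\lambda$ is a hook, then $\lambda_1\geq8$ and Lemma~\ref{lem:longrow} applies with $r=1$.

Otherwise $\lambda=(a,b,2^c,1^e)$ with $b\geq2$. We have $a+b\geq 2c+e+4$, and hence $a+b\geq10$. If $2c+e\geq2$, then $r=1$, and Lemma~\ref{lem:longrow} applies unless $a\leq b+3$. If $2c+e\leq1$, then $a+b\geq14$ and $r\leq3$, with $r\leq2$ for $b\geq4$. So the lemma applies unless $b\geq5$ and $a\leq b+4$. In all remaining cases we therefore have $b\geq4$ and $a\leq b+4$.

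For these we construct rook cycles. After the first two rows we always traverse the rows of length $2$ and then the rows of length $1$. Note that a run sequence is asymmetric if it has a unique largest entry and the two neighbors of this entry differ.

\emph{Case 1: $c$ is odd.} Traverse row $1$ from column $1$ to column $3$, and row $2$ without its first cell from column $3$ to column $2$. Visit the cell $(2,1)$ last. The run sequence $(a,b-1,2^c,1^{e+1})$ is asymmetric.

\emph{Case 2: $c$ is even, $a>b$ and $c+e\geq1$.} Traverse row $1$ from column $1$ to column $2$, and row $2$ from column $2$ to column $1$. The run sequence $(a,b,2^c,1^e)$ is asymmetric.

\emph{Case 3: $c$ is even, and $a=b$ or $c=e=0$.} Now $b\geq5$. We use four runs: row $1$ from column $1$ to $2$, row $2$ from column $2$ to $3$, row $1$ from column $3$ to $4$, and row $2$ from column $4$ to $1$. For $y\in\{2,3\}$ we can distribute the other cells such that the run sequence is
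\[
(a-2,\ y,\ 2,\ b-y,\ 2^c,\ 1^e).
\]
If $c=e=0$, then $b\geq6$. We take $y=3$ for $b\geq7$, and $y=2$ for $b=6$, where $a\geq9$. If $a=b\geq6$ and $c+e\geq1$, we take $y=3$. In all these cases $a-2$ is the unique largest entry and its neighbors differ. Finally let $a=b=5$. Then $5\leq 2c+e\leq6$, so $e\geq1$. For $y=3$ exactly one pair of adjacent runs has the lengths $1$ and $3$, so the sequence is asymmetric.
\end{proof}

\subsection{Results}

Let $m_\lambda$ be the multiplicity of $\varepsilon$ in the restriction of $S^\lambda$ to $\mathcal{D}$.

\begin{theorem}\label{thm:dihedral}
Let $k\geq15$ and $\lambda\vdash k$. Then $m_\lambda=0$ if and only if $\lambda\in\mathcal{E}_k$.
\end{theorem}

\begin{proof}
Let $T$ be a rigid labeling, with tabloid $\{T\}$ and polytabloid $e_T\in S^\lambda$. A tabloid occurring in $e_T$ never has two labels from one column of $T$ in the same row. So $d\{T\}$ does not occur in $e_T$ for $d\neq1$. Hence $\{T\}$ has coefficient $1$ in $\sum_d\varepsilon(d)d^{-1}e_T$, and $m_\lambda>0$.

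By Theorem~\ref{thm:rigid} it remains to consider $(k)$, $(k-1,1)$, $(k-2,2)$, $(k-2,1,1)$ and their conjugates. For the conjugates we replace $\varepsilon$ by $\varepsilon\cdot\sgn$. Let $\chi$ be a linear character of $\mathcal{D}$. Let $n_0,n_1,n_2,n_3$ count the orbits whose stabilizers lie in $\ker\chi$, on a single fixed point, on $\Z/k$, on unordered pairs and on ordered pairs of distinct elements of $\Z/k$, respectively. By Young's rule the multiplicities of $\chi$ in the four Specht modules are
\[
n_0,\qquad n_1-n_0,\qquad n_2-n_1,\qquad n_3-n_2-n_1+n_0.
\]
Every point and every unordered pair is preserved by a reflection. An ordered pair has a nontrivial stabilizer only if it is antipodal. This gives the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
\chi & (n_0,n_1,n_2,n_3) & \text{multiplicities}\\ \hline
\varepsilon,\ k\text{ odd};\quad \varepsilon\sgn,\ k\equiv1 & (1,1,\frac{k-1}2,\frac{k-1}2) & (1,0,\frac{k-3}2,0)\\
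\varepsilon,\ k\text{ even};\quad \varepsilon\sgn,\ k\equiv3 & (0,0,0,\lfloor\frac{k-1}2\rfloor) & (0,0,0,\lfloor\frac{k-1}2\rfloor)\\
\varepsilon\sgn,\ k\equiv0 & (0,1,\frac k4,\frac k2) & (0,1,\frac k4-1,\frac k4-1)\\
\varepsilon\sgn,\ k\equiv2 & (0,0,\frac{k-2}4,\frac k2-1) & (0,0,\frac{k-2}4,\frac{k-2}4)
\end{array}
\]
Here congruences are modulo $4$. In the first row $\chi$ is trivial, and in the second it is $-1$ on all reflections. In the third row it is $+1$ exactly on those reflections that have fixed points, and in the fourth on those that have none. The zeros in the last column give $\mathcal{E}_k$.
\end{proof}

\section{Constituents Detected by the Trace}

\subsection{Partitions of $k+2$ and of $k$}

The following statement is essentially contained in~\cite{Con}. We need both inequalities for the multiplicity, so we give a proof.

\begin{proposition}\label{prop:top}
Let $k\geq2$ and $g\geq k+3$. No $[\lambda]$ with $|\lambda|=k+2$ occurs in $C_g(k)$. For $\lambda\vdash k$ we have $c_\lambda(k)=m_\lambda$, and $[\lambda]$ has the same multiplicity in $\Tr\h(k)$.
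\end{proposition}

\begin{proof}
Let $\theta\colon\h(k)\to[\lambda]$ be equivariant and zero on $\m(k)$. If $|\lambda|=k+2$, then by (W2) $\theta$ is determined by its values on trees with pairwise orthogonal labels. These values vanish by Lemma~\ref{lem:isotropic}.

Let $\lambda\vdash k$. Let $U$ be the span of $a_1,\dots,a_{g-2}$, and let $(a,b)$ and $(a',b')$ be the two remaining pairs of the basis. For $W\in U^{\otimes k}$ put $\tilde\theta(W)=\theta\langle a,W\cdot b\rangle$. By (W2), $\tilde\theta$ is a $\GL(U)$-equivariant map to $S_\lambda(U)$. It does not depend on the choice of the symplectic pair orthogonal to $U$. Moreover it determines $\theta$, because a tree with the leaves $a,b$ and all other labels in $U$ isolates a single contraction.

Using the pair $(b,-a)$ we get $\tilde\theta(S(W))=-\tilde\theta(W)$. For nonempty words $W_1,W_2$ in $U$ of total length $k$ we have
\[
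\{\langle a,W_1\cdot b'\rangle,\langle a',W_2\cdot b\rangle\}=\langle a',W_2W_1\cdot b'\rangle-\langle a,W_1W_2\cdot b\rangle.
\]
This lies in $\m(k)$ by Lemma~\ref{lem:isotropic}, so $\tilde\theta(W_1W_2)=\tilde\theta(W_2W_1)$. Hence $\tilde\theta\circ d=\varepsilon(d)\tilde\theta$ for all $d\in\mathcal{D}$, which gives $c_\lambda(k)\leq m_\lambda$.

Conversely $\Tr\h(k)$ contains $E(U^{\otimes k})$ by Lemma~\ref{lem:easytrace}. By (W1) this space contains $m_\lambda$ independent highest weight vectors of weight $\lambda$.
\end{proof}

\subsection{Smaller partitions}

In this subsection $k\geq15$, $g\geq k+3$ and $|\lambda|=k-2j$ with $j\geq1$. We let $U$ be the span of $a_1,\dots,a_{\ell(\lambda)}$ and take all symplectic pairs orthogonal to $U$. To show that $[\lambda]$ occurs in $\Tr\h(k)$, we contract $j$ pairs of positions in a suitable trace and obtain a nonzero highest weight vector in $U^{\otimes|\lambda|}$.

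Consider a word that consists of letters from $U$ and of symplectic pairs, each pair used once. Its \emph{chord diagram} joins the two positions of each pair. If all letters are paired in this way or lie in $U$, a contraction of $j$ pairs of positions kills a word with $j$ chords unless these pairs are exactly its chords.

\begin{lemma}\label{lem:many}
If $j\geq2$, then $[\lambda]$ occurs in $\Tr\h(k)$.
\end{lemma}

\begin{proof}
Take symplectic pairs $(p,p^*)$, $(q,q^*)$, $(r,r^*)$ and put $W=pAqBrC$. Here $A,B,C$ have degrees $2$, $4$ and $k-10$, and together they consist of $j-2$ dominoes and $k-2j$ letters from $U$. By linearity we may put a highest weight vector $u$ of weight $\lambda$ in the positions of these letters. Let $F=\langle a,W\cdot b\rangle$ and $Y=\langle p^*,[q^*,r^*]\rangle$. In total we need $\ell(\lambda)+j+2\leq g$ basis pairs.

We have $\Tr Y=0$. By Lemmas~\ref{lem:cocycle} and~\ref{lem:easytrace},
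\[
\Tr\{F,Y\}=E\bigl([q^*,r^*]AqBrC+pA[r^*,p^*]BrC+pAqB[p^*,q^*]C\bigr).
\]
Expand the three displayed commutators. Exactly three of the six terms have crossing chords, namely
\[
q^*r^*AqBrC,\qquad pAr^*p^*BrC,\qquad pAqBp^*q^*C.
\]
In each of them only two chords cross. Their endpoints cut the circle into four arcs with the distinct lengths $0,2,4,k-10$. The arc opposite to the empty one is $B$, $C$ and $A$, respectively. So the three chord diagrams lie in different $\mathcal{D}$-orbits and have trivial stabilizers. Contracting along the first of them gives $\pm2^{j-2}u$.
\end{proof}

\begin{lemma}\label{lem:one}
If $j=1$, then $[\lambda]$ occurs in $\Tr\h(k)$, except possibly for $\lambda=(k-2)$ with $k$ odd and for $\lambda=(1^{k-2})$ with $k\equiv3\pmod4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:easytrace} the image of the trace contains $E([a',b']u)$ for all $u\in U^{\otimes(k-2)}$. Contracting the first two positions gives $2(u+(-1)^k\bar u)$, where $\bar u$ is the reversal of $u$. If $\dim S^\lambda>1$, then $S^\lambda$ is faithful, so the reversal has both eigenvalues $\pm1$ on it and we are done. For $\lambda=(k-2)$ the result is nonzero if $k$ is even. For $\lambda=(1^{k-2})$ it is nonzero if $k\equiv1,2\pmod4$.

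Now let $\lambda=(1^{k-2})$ and $k=2m+4$ with $m$ even. Extend the scalars by Grassmann generators $\theta_i$ and put $X=\sum_{i\leq k-2}\theta_ia_i$. This is an odd element, and $X^{k-2}$ is a nonzero multiple of the highest weight vector. Put
\[
v=X^{2m+1}\cdot b=\sum_{i=0}^m(-1)^i\binom mi\bigl(X^{2m-2i+1}bX^{2i}-X^{2m-2i}bX^{2i+1}\bigr).
\]
The tree $F=\langle a,a'Xb'X^{2m+1}\cdot b\rangle$ is also equal to $\langle a',aXv\cdot b'\rangle$. Therefore
\[
\Tr F=E(a'Xb'X^{2m+1})+E(aXv).
\]
Since $m\geq2$, the only term whose chord is a diameter is $\pm\binom{m}{m/2}aX^{m+1}bX^{m+1}$. We contract along this diameter. Its stabilizer is generated by two elements. The half turn contributes $-1$ from $\omega$ and $-1$ from exchanging two blocks of odd length. The reflection fixing $a$ and $b$ contributes $\varepsilon=-1$ and $-1$ from $m+1$ transpositions. So the four contributions agree, and the result is a nonzero multiple of $X^{k-2}$.
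\end{proof}

\section{The Two-Loop Obstruction}\label{sec:twoloop}

\subsection{Formulation of the Obstruction}

We treat two cases at once. In the \emph{even case}, $\g$ is the one-dimensional Lie algebra spanned by $x$. In the \emph{odd case}, $\g$ is the Lie superalgebra spanned by an odd element $x$ and the even element $x^2=\frac12[x,x]$. In both cases the enveloping algebra is $\Q[x]$. We use the Koszul sign rule throughout.

\begin{definition}
A \emph{shape} is a tree with four leaves labeled by even symbols $e_1,e_2,e_3,e_4$ and all other leaves labeled by elements of $\g$. The space of shapes is denoted by $\mathcal{S}$.
\end{definition}

Let $\mathcal{A}=\Q[x]^{\otimes4}$, with generators $x_1,\dots,x_4$. Different generators commute in the even case and anticommute in the odd case. For $m=w_1\otimes w_2\otimes w_3\otimes w_4$ put
\[
t(m)=\bigl\langle[w_1\cdot e_1,\,w_3\cdot e_3],\,[w_2\cdot e_2,\,w_4\cdot e_4]\bigr\rangle,
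\]
with the sign of the reordering. By invariance, $t$ factors through the right module
\[
M=\mathcal{A}/(x_1+x_2+x_3+x_4)\mathcal{A}.
\]
Right multiplication by $x_i$ corresponds to the substitution $e_i\mapsto[x,e_i]$, and we use the same notation on all of $\mathcal{S}$.

The space $\mathcal{S}$ has the basis $\langle e_3,W\cdot e_4\rangle$, where $W$ runs over the words in $x,e_1,e_2$ that contain $e_1$ and $e_2$ once each. The words with $e_1$ before $e_2$ correspond, up to sign, to the basis $(x_2+x_4)^jx_4^lx_3^i$ of $M$. Hence
\[
\mathcal{S}=t(M)\oplus(34)\,t(M),
\]
where permutations act on the symbols $e_i$. The map $t$ commutes with $\sigma=(12)(34)$ and $\tau=(13)(24)$.

Put $u_i=x_i$ in the even case and $u_i=x_i^2$ in the odd case. These elements are central, and their sum is zero on $M$. We use the coordinates
\[
y=u_1+u_2,\qquad\alpha=u_1-u_2,\qquad\beta=u_3-u_4.
\]
For $f\in\Q[y,\alpha,\beta]$ we write $f^0=f|_{y=0}$ and $f'=\partial_yf|_{y=0}$. We regard these as polynomials in
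\[
z_1=u_1=\alpha/2,\qquad z_2=u_3=\beta/2,\qquad z_3=u_2+u_4=-z_1-z_2.
\]

Fix an even number $n$ and a linear form $\varphi$ on $\Q[z_1,z_2,z_3]/(z_1+z_2+z_3)$ that is supported in degree $n$ and alternating in $z_1,z_2,z_3$. The alternating polynomials are the multiples of the Vandermonde product by symmetric polynomials, and the latter are freely generated in degrees $2$ and $3$. So these forms $\varphi$ span a space of dimension $\lfloor n/6\rfloor$.

Put $P=x_1+x_2$, $Q=x_3+x_4$, $\Pb=x_1-x_2$ and $\Qb=x_3-x_4$. In the even case $M=\Q[y,\alpha,\beta]$ and $P=-Q=y$. In the odd case $P$ and $\Pb$ anticommute with $Q$ and $\Qb$, and on $M$ we have
\[
P^2=\Pb^2=y,\qquad Q^2=\Qb^2=-y,\qquad P\Pb+\Pb P=2\alpha,\qquad Q\Qb+\Qb Q=2\beta.
\]
In $M$ a \emph{leftmost} factor $Q$ may be replaced by $-P$. The odd part of $M$ is free over $\Q[y,\alpha,\beta]$ with basis $P,\Pb,\Qb,P\Pb\Qb$.

\begin{definition}
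In the even case put $\Phi_0(f)=\varphi(f')$. In the odd case let $\Phi_0$ vanish on the even part of $M$ and put
\[
\Phi_0(fP)=\varphi(f^0),\quad\Phi_0(f\Pb)=2\varphi(\alpha f'),\quad\Phi_0(f\Qb)=2\varphi(\beta f'),\quad\Phi_0(fP\Pb\Qb)=4\varphi(\alpha\beta f').
\]
Define $\Phi\colon\mathcal{S}\to\Q$ by $\Phi(t(m))=\Phi_0(m)$ and $\Phi((34)\,t(m))=-\Phi_0(m)$.
\end{definition}

Thus $\Phi$ is supported in degree $n+1$ in $x$ in the even case, and in degree $2n+1$ in the odd case.

Let $K=\mathrm{Sym}(H)$ in the even case and $K=\Lambda(H)\otimes\mathrm{Sym}(H)$ in the odd case. Define $\rho\colon H\to K\otimes\g$ by $\rho(h)=h\,x$ in the even case and by $\rho(h)=(h\otimes1)\,x+(1\otimes h)\,x^2$ in the odd case. In both cases $\rho(h)$ is even.

\begin{definition}
For a tree $F$ with labels $h_i$ put
\[
\Theta(F)=\sum\omega(h_{i_1},h_{i_2})\,\omega(h_{i_3},h_{i_4})\,\Phi(F_{i_1i_2i_3i_4})\in K.
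\]
The sum runs over all sets $\{\{i_1,i_2\},\{i_3,i_4\}\}$ of two disjoint pairs of leaves. In $F_{i_1i_2i_3i_4}$ the leaves $i_1,\dots,i_4$ are labeled $e_1,\dots,e_4$, and every other label $h$ is replaced by $\rho(h)$.
\end{definition}

\subsection{Properties and Proofs for the Obstruction}

The goal of this subsection is the following theorem.

\begin{theorem}\label{thm:vanish}
The map $\Theta\colon\h\to K$ is well defined, is $\Sp(2g)$-equivariant and vanishes on $\m$.
\end{theorem}

We first prove four properties of $\Phi$.

\begin{lemma}\label{lem:sym}
The form $\Phi$ is invariant under $\tau$ and changes sign under $(12)$ and under $(34)$.
\end{lemma}

\begin{proof}
It suffices to show that $\Phi_0$ is invariant under $\sigma$ and $\tau$. The permutation $\sigma$ fixes $y,P,Q$ and negates $\alpha,\beta,\Pb,\Qb$. So invariance follows because $n$ is even. The permutation $\tau$ negates $y$ and exchanges $\alpha$ with $\beta$, $P$ with $Q$, and $\Pb$ with $\Qb$. In $M$ it maps $P$ to $-P$ and fixes $P\Pb\Qb$. So invariance follows because $\varphi$ changes sign when $z_1$ and $z_2$ are exchanged.
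\end{proof}

\begin{lemma}\label{lem:cyclic}
Let $z\in\g$. Apply the sum of the substitutions $e_1\mapsto[z,e_1]$ and $e_2\mapsto[z,e_2]$ to $\langle e_3,W\cdot e_4\rangle$. Then the value of $\Phi$ on the result depends only on the cyclic word $|W|$.
\end{lemma}

\begin{proof}
For $z=x$ the operator is right multiplication by $P$. In the odd case, $z=x^2$ gives $P^2$. Since substitutions preserve commutators, it suffices to treat $z=x$. We have to show that $W\mapsto\Phi(\langle e_3,W\cdot e_4\rangle P)$ vanishes on the commutators $[x,W]$ and $[e_1x^j,e_2x^l]$.

We have $\langle e_3,[x,W]\cdot e_4\rangle=\pm\langle e_3,W\cdot e_4\rangle Q$. So for the first kind we need $\Phi_0(mQP)=0$ for all $m\in M$. In the even case this is clear, as $QP=-y^2$. In the odd case we compute in $M$:
\begin{align*}
P\cdot QP&=yP, & \Pb\cdot QP&=2\alpha P-y\Pb,\\
\Qb\cdot QP&=2\beta P-y\Qb, & P\Pb\Qb\cdot QP&=4\alpha\beta P-2\beta y\Pb-2\alpha y\Qb+yP\Pb\Qb.
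\end{align*}
As $(yf)^0=0$ and $(yf)'=f^0$, the form $\Phi_0$ vanishes on all polynomial multiples of these four elements.

For the second kind put
\[
w(j,l)=\Phi(\langle e_3,e_1x^je_2x^l\cdot e_4\rangle P)=-\Phi_0\bigl((x_2+x_4)^jx_4^lP\bigr).
\]
This vanishes unless $j+l$ is even. By Lemma~\ref{lem:sym} the word $e_2x^le_1x^j$ gives the value $-w(l,j)$.

In the even case $w(j,l)=-\varphi(z_3^j(-z_2)^l)$. In the odd case with $j,l$ even, $w(j,l)=-\varphi(z_3^{j/2}(-z_2)^{l/2})$. Both expressions are antisymmetric in $j,l$, as required, because $\varphi$ is alternating and $n$ is even.

It remains to consider the odd case with $j,l$ odd. Here we show $w(j,l)=0$. Modulo $MQ$ we have $4(x_2+x_4)x_4\equiv\Pb\Qb-y$. Moreover
\[
(\Pb\Qb-y)P=P\Pb\Qb-2\alpha\Qb-yP,
\]
and $\Phi_0$ vanishes on all polynomial multiples of this element.
\end{proof}

\begin{lemma}\label{lem:three}
Consider a tree with three leaves $p_1,p_2,p_3$ and all other labels in $\g$. For $i\in\Z/3$ substitute
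\[
p_i\mapsto[e_2,e_4],\qquad p_{i+1}\mapsto e_1,\qquad p_{i+2}\mapsto e_3.
\]
Then the values of $\Phi$ on the three resulting shapes have sum zero.
\end{lemma}

\begin{proof}
Such trees are obtained by applying elements of $\Q[x]^{\otimes3}$ to $\langle p_1,[p_2,p_3]\rangle$. After the substitution, the factors $x$ on the three legs become $x_1$, $x_3$ and $-(x_1+x_3)$. For a polynomial $f$ in $u_1,u_3$ we have $f'=\frac12\nabla f$, where $\nabla$ is the derivative in the direction $(1,-1,0)$ of the plane $z_1+z_2+z_3=0$. So $\Phi_0(f)=\frac12\varphi(\nabla f)$ in the even case. In the odd case $x_1=\frac12(P+\Pb)$ and $x_3=\frac12(Q+\Qb)$ give
\[
\Phi_0(x_1f)=\varphi(\tfrac12f+z_1\nabla f),\qquad\Phi_0(x_3f)=\varphi(-\tfrac12f+z_2\nabla f),
\]
and therefore $\Phi_0(-(x_1+x_3)f)=\varphi(z_3\nabla f)$.

The form $\varphi$ is invariant under cyclic permutations, so we may let $z_i$ denote the variable of the leg $p_i$ in all three terms. Then $\nabla$ becomes $\partial_1-\partial_2$, $\partial_3-\partial_1$ and $\partial_2-\partial_3$ in turn. These operators have sum zero, which settles the even case. In the odd case we may assume by linearity and cyclic symmetry that the tree is a polynomial $f$ times one factor $x$ on the leg $p_1$. The sum is then
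\[
\varphi\bigl(\tfrac12f+z_1(\partial_1-\partial_2)f\bigr)+\varphi\bigl(-\tfrac12f+z_1(\partial_3-\partial_1)f\bigr)+\varphi\bigl(z_1(\partial_2-\partial_3)f\bigr)=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:loop}
The form $\Phi$ vanishes on shapes in which $e_3$ and $e_4$ are attached to the same vertex.
\end{lemma}

\begin{proof}
By invariance, such a shape is obtained by applying an element $m$ of the algebra generated by $x_1,x_2$ to
\[
\langle[e_1,e_2],[e_3,e_4]\rangle=t(1)-(34)\,t(1).
\]
So its value is $2\Phi_0(m)$. Since $m$ involves only $P$, $\Pb$, $y$ and $\alpha$, this is the value of $\varphi$ on a polynomial in $z_1$. Such a polynomial is symmetric in $z_2,z_3$, so the value is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
By Lemma~\ref{lem:sym} the summands of $\Theta$ do not depend on the numbering of the two pairs or of their elements. The construction respects the relations between trees and uses only $\omega$. Hence $\Theta$ is well defined and equivariant.

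We show $\Theta(\m(k))=0$ by induction on $k$. A tree of degree $1$ has only three leaves. For $k\geq2$ the space $\m(k)$ is spanned by the elements $D_Y(T)$ with $T\in\m(k-1)$ and $Y=\langle y_1,[y_2,y_3]\rangle$. Here
\[
D_Y(h)=\sum_{i\in\Z/3}\omega(h,y_i)\,[y_{i+1},y_{i+2}].
\]
So every tree in $D_Y(T)$ has two leaves that come from $Y$. We sort the terms of $\Theta(D_YT)$ according to the role of these two leaves.

\emph{Neither is contracted.} There is a unique even derivation $\delta$ of $K$ with
\[
(\delta\otimes1)\rho(h)=\sum_i\omega(h,y_i)\,[\rho(y_{i+1}),\rho(y_{i+2})].
\]
These terms add up to $\delta\,\Theta(T)$, which is zero by induction.

\emph{Exactly one is contracted.} Let $y_i$ be the leaf of $Y$ that is neither glued nor contracted, and put $z=\rho(y_i)$. The leaves $y_{i+1}$ and $y_{i+2}$ are paired with two leaves $p$ and $q$ of $T$, one by gluing and one by contraction. The second contracted pair lies in $T$, and we label it $e_3,e_4$. The two choices for the glued leaf have the same weight $\omega(p,y_{i+1})\,\omega(q,y_{i+2})$. They replace $(p,q)$ by $([z,e_1],e_2)$ and by $(e_1,[z,e_2])$. By Lemma~\ref{lem:cyclic}, the sum over all choices of $p,q$ and of the second pair is a linear function of $\Tr T$. If $T$ has degree $1$, there are no such terms. Otherwise $\Tr T=0$ by Lemma~\ref{lem:cocycle}.

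\emph{Both are contracted with leaves of $T$.} Then $y_1,y_2,y_3$ are paired with three leaves $p_1,p_2,p_3$ of $T$. The three choices for the glued leaf have the same weight $\prod_i\omega(p_i,y_i)$, and they cancel by Lemma~\ref{lem:three}.

\emph{They are contracted with each other.} These terms vanish by Lemma~\ref{lem:loop}.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
For (1) we use the even case with $n=k-3$. For (2) we use the odd case with $n=(k-3)/2$. In both cases $n$ is even and $\Phi$ is supported in degree $k-2$. Let $\varphi\neq0$. Then there is a tree $s\in\mathcal{S}$ with $k-2$ leaves labeled $x$ and $\Phi(s)\neq0$.

Replace $(e_1,e_2)$ and $(e_3,e_4)$ in $s$ by the symplectic pairs $(a_g,b_g)$ and $(a_{g-1},b_{g-1})$. Replace the leaves $x$ by $a_1$ in the even case, and by $a_1,\dots,a_{k-2}$ in the odd case. This gives a tree $F\in\h(k)$ for which only one summand of $\Theta(F)$ is nonzero. Hence
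\[
\Theta(F)=\Phi(s)\,a_1^{k-2},\qquad\text{respectively}\qquad\Theta(F)=\pm\Phi(s)\,a_1\wedge\dots\wedge a_{k-2}.
\]
These are highest weight vectors of $[k-2]$ and of $[1^{k-2}]$. By Theorem~\ref{thm:vanish} we obtain an injective linear map from the space of forms $\varphi$ to the space of equivariant maps from $C_g(k)$ to this representation. The former space has dimension $\lfloor n/6\rfloor$, which gives both bounds.

Finally let $\lambda$ be $(k-2)$ or $(1^{k-2})$ as in the theorem. By (W2), every equivariant map $H^{\otimes k}\to[\lambda]$ is a sum of maps that contract one pair of positions and then symmetrize, respectively antisymmetrize. Since $k$ is odd, $\varepsilon$ is trivial, and some reflection exchanges the two contracted positions. It acts on the other positions by $(k-3)/2$ transpositions, an even number if $k\equiv3\pmod4$. As $\omega$ is skew, the reflection changes the sign of the map. So the map vanishes on $E(H^{\otimes k})$, which contains $\Tr\h(k)$.
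\end{proof}

\section{The Constituents of the Cokernel}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\h(k)$ is a quotient of $H^{\otimes(k+2)}$. So by (W2) every constituent $[\lambda]$ of $C_g(k)$ satisfies $|\lambda|\leq k+2$ and $|\lambda|\equiv k\pmod2$. Proposition~\ref{prop:top} excludes $|\lambda|=k+2$. Together with Theorem~\ref{thm:dihedral} it shows that a partition of $k$ occurs if and only if it is not in $\mathcal{E}_k$.

All partitions of size $k-2j$ with $j\geq2$ occur by Lemma~\ref{lem:many}. Those of size $k-2$ occur by Lemma~\ref{lem:one}, apart from $(k-2)$ for odd $k$ and $(1^{k-2})$ for $k\equiv3\pmod4$. These two occur by Theorem~\ref{thm:series}, since $k\geq15$.
\end{proof}

\end{document}
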